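\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[centering,text={15.5cm,22cm}]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sk}{\mathrm{Sk}}
\newcommand{\ex}{\mathbf{ex}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sy}{\mathsf{y}}
\newcommand{\sB}{\mathsf{b}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\sZ}{\mathsf{Z}}
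\newcommand{\band}[1]{\langle #1\rangle}

\title{A short proof that band bases are common triangular bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Qin and Shen proved that the band basis of the skein algebra of an unpunctured marked surface is the common triangular basis. We give a short proof that uses no earlier existence result for triangular bases. We compute the top $q$-degree term of the product of an arc and a multicurve as a signed count of disjoint annuli between parallel loops. This count is the matching polynomial of a path, which is a Chebyshev polynomial of the second kind.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

\subsection{Backgrounds}

Cluster algebras \cite{FZ} and their quantizations \cite{BZ05} were designed with the dual canonical basis in mind. Its counterpart for a quantum cluster algebra is Qin's common triangular basis \cite{Qin17}. This basis is specified by conditions of Kazhdan--Lusztig type, so its existence has to be proved.

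The skein algebra of a marked surface has a quantum cluster structure \cite{Mul}. It also has three bases made of curves: bangles, bracelets and bands \cite{MSW,Thu}. The bangles form the generic basis \cite{GLW}, and the bracelets form the theta basis \cite{MQ}. Thurston \cite{Thu} conjectured that the bands play the role of the dual canonical basis. Qin and Shen \cite{QS} confirmed this by identifying them with the common triangular basis.

\subsection{Main results and our approach}

We give a new proof of their theorem.

\begin{thm}[{\cite[Theorem 1.3]{QS}}]\label{thm:main}
Let $\Sigma$ be a triangulable unpunctured marked surface. The band basis of $\Sk_q^\circ(\Sigma)$ is the common triangular basis.
\end{thm}

The main task is to show that, for an arc $\sx$ and a band $\band{\sY}$, the coefficient of the highest power of $q$ in $[\sx]\band{\sY}$ is a single band.

Let $\sE$ be the result of smoothing all crossings of $\sx$ and $\sY$ positively. Each crossing leaves a chord on $\sE$, and every other smoothing is obtained by surgery along a set of chords. Call an annulus between two consecutive parallel loops of $\sE$ a \emph{gap}. We show that a set of chords contributes in top degree exactly when its chords span gaps, any two of which are equal or disjoint. The nonempty sets of chords in one gap have total sign $-1$. So $w$ parallel copies of a loop $\ell$ contribute
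\[
\sum_{j}(-1)^j\,\#\{\text{sets of $j$ pairwise disjoint gaps}\}\,[\ell]^{w-2j}=U_w([\ell]),
\]
which is the defining formula of a band.

The plan of isolating the top $q$-degree term, and the observation that it is governed by the parallel loops of $\sE$, are due to Qin and Shen. They organize the contributing smoothings into bead-chain configurations and localize them to marked annuli. There they evaluate the sum indirectly, using the known triangular bases of the Kronecker quiver \cite{BZ14} and of acyclic quantum cluster algebras \cite{KQ,Qin17}, together with changes of coefficients, support dimensions and freezing operators. The count above replaces all of these steps, and it works on the whole surface at once.

Reading an extreme coefficient from single chords and pairs of chords is the method of Bae and Morton \cite{BM} for the Kauffman bracket of a link. Lemma~\ref{lem:unknots} follows Muller's arguments in \cite[Appendix C]{Mul}. The other ingredients are known facts: bands are pointed (cf.\ \cite{MSW,MQ}), and $\Sk_q^\circ(\Sigma)$ is the upper cluster algebra \cite{Mul,MQ}. We reprove them in Section~\ref{sec:degrees} and Appendix~\ref{sec:upper}, using the leading-term technique of \cite{AF,FKL,LY}. As a result, the proof rests only on Muller's construction of the cluster structure and on normal coordinates of curves.

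\subsection{Convention}

\begin{itemize}
\item \textbf{Coefficients}: $\Z_q=\Z[q^{\pm1/2}]$ and $\N=\{0,1,2,\dots\}$.
\item \textbf{Surfaces}: $\Sigma=(\mathcal S,\mathcal M)$, where $\mathcal S$ is compact and oriented and $\mathcal M\subset\partial\mathcal S$ is finite. Every component of $\mathcal S$ has boundary, every boundary circle meets $\mathcal M$, and no component is a disk with fewer than three marked points.
\item \textbf{Ends}: the ends of curves at a marked point are ordered from left to right, as seen when looking into the surface. The vector $\partial\sY\in\Z^{\mathcal M}$ counts the ends of $\sY$ at each marked point. Thus the dot product $\partial\sX\cdot\partial\sY$ counts the pairs formed by an end of $\sX$ and an end of $\sY$ at the same point.
\end{itemize}

\section{Preliminaries}

\subsection{The skein algebra}

We use the skein algebra $\Sk_q(\Sigma)$ of \cite{Mul}. It is spanned over $\Z_q$ by diagrams of loops and of arcs ending in $\mathcal M$, and $[\sX][\sY]$ is obtained by placing $\sX$ over $\sY$. The relations are as follows.
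\begin{itemize}
\item A crossing is $q$ times its \textbf{positive smoothing} plus $q^{-1}$ times its \textbf{negative smoothing}. In the positive one, each half of the upper strand turns left on reaching the crossing.
\item An \textbf{unknot} (a contractible loop) has value $-q^2-q^{-2}$, and a contractible arc has value $0$.
\item An end lying over an end on its left (resp.\ right) can be brought to the same height at the cost of a factor $q^{1/2}$ (resp.\ $q^{-1/2}$).
\end{itemize}
Suppose that, among the pairs counted by $\partial\sX\cdot\partial\sY$, the end of $\sX$ is on the right in $r$ pairs and on the left in $l$ pairs. The last relation gives
\begin{equation}\label{eq:level}
[\sX][\sY]=q^{(r-l)/2}\,[\text{$\sX$ over $\sY$, with all ends at the same height}].
\end{equation}

A \textbf{simple multicurve} is a diagram with no crossings and no contractible components, taken up to homotopy and with all ends at the same height. Let $\Sk_q^\circ(\Sigma)$ be the localization of $\Sk_q(\Sigma)$ at the boundary arcs. In a \textbf{weighted simple multicurve}, boundary arcs may have negative multiplicity. The simple multicurves form a $\Z_q$-basis of $\Sk_q(\Sigma)$, and the weighted ones form a basis of $\Sk_q^\circ(\Sigma)$ \cite[Lemma 4.1 and Section 5]{Mul}. These basis elements are fixed by the \textbf{bar involution}, the anti-automorphism that inverts $q^{1/2}$ and reverses heights.

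\subsection{Bands}

Define $U_0=1$, $U_1=z$ and $U_{w+1}=zU_w-U_{w-1}$. The \textbf{band} $\band{\sY}$ of a weighted simple multicurve $\sY$ is obtained from $[\sY]$ by replacing each maximal family of $w$ parallel loops $[\ell]^w$ by $U_w([\ell])$.

A \textbf{gap} of $\sY$ is a closed annulus bounded by two loops of $\sY$ whose interior misses $\sY$. A family of $w$ parallel loops has $w-1$ gaps in a row. For a set $\cA$ of pairwise disjoint gaps, let $\sY-\cA$ be $\sY$ with the $2|\cA|$ boundary loops of these gaps deleted. Then
\begin{equation}\label{eq:band}
\band{\sY}=\sum_{\cA}(-1)^{|\cA|}\,[\sY-\cA].
\end{equation}
Indeed, the sum factors over the families of parallel loops. Each factor satisfies the recursion for $U_w$, as one sees by separating the sets $\cA$ that contain the last gap.

By \eqref{eq:band}, the bands are bar-invariant and form a basis of $\Sk_q^\circ(\Sigma)$. Moreover, the simple multicurves and their bands span the same $\Z[q^{-1}]$-module $\cL$. We write $\equiv$ for congruence modulo $q^{-1}\cL$. We also use \eqref{eq:band} for a crossingless diagram that has contractible arcs but no unknots; it then gives $0$.

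\subsection{Quantum cluster algebras of marked surfaces}

Let $\Delta$ be an ideal triangulation, boundary arcs included, and let $\ex\subset\Delta$ be the set of interior arcs. We regard $\Z^{\ex}$ as a subset of $\Z^\Delta$, with standard basis vectors $e_\sx$. Define a skew-symmetric form by $\Lambda(e_\sx,e_\sy)=r-l$, with $r,l$ as in \eqref{eq:level} for the pair $\sx,\sy$. Define $B\colon\Z^\ex\to\Z^\Delta$ by letting $Be_\sx$ be the sum, over the two ends of $\sx$, of the neighboring arc on the right minus the neighboring arc on the left. For $d\in\Z^\Delta$, let $\Delta^d$ be the formal union of the arcs $\sx\in\Delta$ with multiplicities $d_\sx$.

We need the following results of Muller \cite[Theorem 6.14 and Section 7]{Mul}.
\begin{itemize}
\item $\Sk_q^\circ(\Sigma)$ embeds in its localization $\T_\Delta$ at the arcs of $\Delta$. This is a quantum torus with bar-invariant basis $\{[\Delta^d]\}_{d\in\Z^\Delta}$ and product $[\Delta^d][\Delta^{d'}]=q^{\Lambda(d,d')/2}[\Delta^{d+d'}]$.
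\item These data form a quantum seed $\mathbf s_\Delta$, with
\begin{equation}\label{eq:compatible}
\Lambda(e_\sx,Bn)=-4n_\sx\qquad(\sx\in\Delta,\ n\in\Z^\ex).
\end{equation}
\item Mutations correspond to flips, so the seeds of the cluster algebra are the $\mathbf s_\Delta$.
\end{itemize}
Hence every cluster monomial is a band without loops, and the quantum upper cluster algebra is $\cU_q=\bigcap_\Delta\T_\Delta$. One has $\cU_q=\Sk_q^\circ(\Sigma)$; see Proposition~\ref{prop:upper}.

\subsection{Common triangular basis}

Write $g'\prec g$ if $g'=g+Bn$ with $0\neq n\in\N^\ex$. An element of $\T_\Delta$ is \textbf{$g$-pointed} if it is $[\Delta^g]$ plus a combination of monomials $[\Delta^{g'}]$ with $g'\prec g$.

\begin{defn}[\cite{Qin17}; see {\cite[Section 5]{Qin21}}]\label{def:triangular}
A $\Z_q$-basis $\{L_g\}_{g\in\Z^\Delta}$ of $\cU_q$ is \textbf{triangular} for $\mathbf s_\Delta$ if:
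\begin{enumerate}
\item it contains the cluster monomials of $\mathbf s_\Delta$ and of the shifted seed $\mathbf s_\Delta[1]$;
\item each $L_g$ is $g$-pointed and bar-invariant;
\item for all $\sx\in\Delta$ and $g\in\Z^\Delta$, there is $\alpha\in\Z$ with
\[
q^{\alpha/2}[\sx]L_g\in L_{g+e_\sx}+\sum_{h\prec g+e_\sx}q^{-1/2}\Z[q^{-1/2}]\,L_h .
\]
\end{enumerate}
A basis that is triangular for every seed is the \textbf{common triangular basis}.
\end{defn}

A triangular basis is unique when it exists \cite[Lemma 6.3.2]{Qin17}. We will not need the definition of $\mathbf s_\Delta[1]$, because the bands include the cluster monomials of all seeds.

\begin{rem}
The sign in \eqref{eq:compatible} is that of \cite{BZ05}. The opposite sign is recorded in \cite{Mul,QS}, and it corresponds to replacing $B$ by $-B$. This does not change the cluster variables. The sign chosen here is the one for which the exchange relations satisfy (3). With the other sign, one must replace $q$ by $q^{-1}$ in (3).
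\end{rem}

\subsection{Normal coordinates}\label{sec:normal}

Given a simple multicurve $\sY$, slide all its ends slightly to the right along $\partial\mathcal S$, keeping them disjoint. We draw multicurves in this way from now on, and we let isotopies move the ends within $\partial\mathcal S\setminus\mathcal M$. Each boundary arc becomes a small arc $\sB_p$ around a marked point $p$. The edges of $\Delta$ stay in place.

Let $k_\sx(\sY)$ be the minimal number of points in which $\sY$ meets $\sx\in\Delta$, and put $k(\sY)=(k_\sx(\sY))_{\sx\in\Delta}$. The entries of $k(\sY)$ at the boundary arcs are the entries of $\partial\sY$. For a corner $\kappa$ of a triangle, with adjacent sides $\sx,\sy$ and opposite side $\mathsf z$, define the \textbf{corner number} $c_\kappa(k)=\frac12(k_\sx+k_\sy-k_{\mathsf z})$. The following facts are classical; see \cite[Section 3.2]{FG}.
\begin{itemize}
\item $\sY$ has a \textbf{normal position}, in which each of its pieces in a triangle joins two different sides. This position realizes all the minima $k_\sx(\sY)$, and $c_\kappa(k(\sY))$ pieces cut off the corner $\kappa$. In particular, $k$ is additive on disjoint unions.
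\item $k$ is a bijection from simple multicurves to vectors whose corner numbers all lie in $\N$. The multiplicity of $\sB_p$ in $\sY$ is the smallest corner number at $p$.
\item Extended additively, $k$ is a bijection from weighted simple multicurves to the lattice $\Gamma\subset\Z^\Delta$ of vectors with integer corner numbers.
\end{itemize}
Finally, put
\[
\gamma_\sx(\sY)=k_\sx(\sY)-\tfrac12\,\partial\sx\cdot\partial\sY .
\]

\section{Main Results}

\subsection{Unknots and chords}

Fix an interior arc $\sx\in\Delta$ and a simple multicurve $\sY$ in normal position. Let $c_1,\dots,c_n$ be their crossings in order along $\sx$, so that $n=k_\sx(\sY)$. For a set $S$ of crossings, let $\sE_S$ be obtained by smoothing the crossings in $S$ negatively and all others positively. Let $u(S)$ be the number of unknots of $\sE_S$, and let $\widehat\sE_S$ be $\sE_S$ with its unknots deleted. Put $\sE=\sE_\emptyset$.

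When the ends of $\sY$ are slid back, they arrive to the right of those of $\sx$. So \eqref{eq:level} and the skein relations give
\begin{equation}\label{eq:state}
q^{-\gamma_\sx(\sY)}[\sx][\sY]=\sum_S q^{-2|S|}(-q^2-q^{-2})^{u(S)}\,[\widehat\sE_S].
\end{equation}

Separate the two ends of $\sx$ slightly if they coincide, and let $T$ be a thin rectangle around $\sx$. The diagram $\sE_S$ meets $T$ in strands $s_0,\dots,s_n$, where $s_{i-1}$ and $s_i$ are the two strands at $c_i$ (Figure~\ref{fig:strip}). The strands $s_0$ and $s_n$ lie on arcs. For $0<i<n$, the strand $s_i$ joins the two long sides of $T$ if $c_i$ and $c_{i+1}$ are smoothed with the same sign. Otherwise it \textbf{turns back} to the side where it started.

The \textbf{chord} of $c_i$ is the short segment at $c_i$ joining the strands $s_{i-1}$ and $s_i$ of $\sE$. Thus $\sE_S$ is obtained from $\sE$ by surgery along the chords of $S$.

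\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.15]
\foreach \s in {0,5.5}{
 \begin{scope}[xshift=\s cm]
 \draw[dashed,fill=gray!10] (0,-.8) rectangle (4,.8);
 \draw[thick] (0,0)--(.5,0) to[out=0,in=270] (1,.5)--(1,.8);
 \draw[thick] (3,-.8)--(3,-.5) to[out=90,in=180] (3.5,0)--(4,0);
 \foreach \i in {1,2,3}{\node at (\i,-1.05) {$c_{\i}$};}
 \foreach \i in {0,1,2,3}{\node at (\i+.5,.2) {\small $s_{\i}$};}
 \end{scope}}
\foreach \i in {1,2}{
 \draw[thick] (\i,-.8)--(\i,-.5) to[out=90,in=180] (\i+.5,0)
   to[out=0,in=270] (\i+1,.5)--(\i+1,.8);}
\foreach \i in {1,2,3}{\draw[red,very thick] (\i-.146,.146)--(\i+.146,-.146);}
\begin{scope}[xshift=5.5cm]
 \draw[thick] (1,-.8)--(1,-.5) to[out=90,in=180] (1.5,0) to[out=0,in=90] (2,-.5)--(2,-.8);
 \draw[thick] (2,.8)--(2,.5) to[out=270,in=180] (2.5,0) to[out=0,in=270] (3,.5)--(3,.8);
\end{scope}
\end{tikzpicture}
\caption{The rectangle $T$, with $\sE$ and its chords (left) and $\sE_{\{c_2\}}$ (right).}
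\label{fig:strip}
\end{figure}

\begin{lem}\label{lem:unknots}
\begin{enumerate}
\item $\sE$ has no unknots, and an unknot of $\sE_{\{c\}}$ contains both strands at $c$.
\item $u(S\cup\{c\})\le u(S)+1$. In particular $u(S)\le|S|$, and if equality holds for $S$, then it holds for every subset of $S$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) An unknot of $\sE_S$ is not a component of $\sY$, so it crosses the long sides of $T$. These sides cut the disk it bounds along disjoint segments. Hence the disk has at least two outermost pieces, each bounded by one such segment and one subarc of the unknot. The subarc cannot lie outside $T$, since $\sY$ would then form a bigon with $\sx$, contrary to the minimality of $n$. So it is a strand that turns back. Every unknot therefore contains at least two such strands. There are none in $\sE$, and in $\sE_{\{c\}}$ only the two strands at $c$ can turn back.

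(2) Changing the smoothing at $c$ affects only the components through $c$. Suppose that two distinct unknots pass through $c$ after the change. Before the change they formed a single loop, their band sum, which is itself an unknot. So $u$ increases by at most one in every case. For $S'\subseteq S$ we get $u(S)\le u(S')+|S\setminus S'|$, and the remaining claims follow from $u(\emptyset)=0$.
\end{proof}

A chord \textbf{spans} a gap of $\sE$ if it lies in the gap and joins its two boundary loops.

\begin{lem}\label{lem:gaps}
\begin{enumerate}
\item $u(S)=|S|$ if and only if every chord of $S$ spans a gap of $\sE$, and any two of these gaps are equal or disjoint. In that case $\widehat\sE_S=\sE-\cA$, where $\cA$ is the set of these gaps.
\item If a boundary loop of a gap of $\sE$ meets $T$, then some chord spans this gap.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Surgery along $r\geq1$ chords that span one gap cuts it into $r$ disks. So it replaces the two boundary loops by $r$ unknots. This proves the ``if'' part and the formula for $\widehat\sE_S$.

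Conversely, let $u(S)=|S|$ and $c\in S$. By Lemma~\ref{lem:unknots}, $\sE_{\{c\}}$ has exactly one unknot, and it contains both strands at $c$. Let $D$ be its disk. No other component lies in $D$, since it would be a second unknot. Restoring the positive smoothing at $c$ either cuts $D$ into two disks or attaches a band to $D$ from outside. The first is impossible because $\sE$ has no unknots. In the second case $D$ becomes an annulus, because $\mathcal S$ is oriented. This annulus is a gap of $\sE$ spanned by the chord of $c$.

Now suppose that the chords of $c,c'\in S$ span distinct gaps that meet. These gaps share one boundary loop, so the two surgeries fuse three loops into one. Then $u(\{c,c'\})\le1$, contrary to Lemma~\ref{lem:unknots}(2).

(2) The loop contains a strand $s_i$ with $0<i<n$. The chords of $c_i$ and $c_{i+1}$ leave $s_i$ on opposite sides, so one of them lies in the gap. Suppose that both its ends were on the same boundary loop. Then it would cut a disk off the gap, and surgery along it would create an unknot. By (1) it would span the gap, a contradiction.
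\end{proof}

\subsection{The top \texorpdfstring{$q$}{q}-degree term}

\begin{prop}\label{prop:top}
The element $q^{-\gamma_\sx(\sY)}[\sx]\band{\sY}$ lies in $\cL$ and is congruent to $\band{\sE}$.
\end{prop}

\begin{proof}
Since $u(S)\le|S|$, every term of \eqref{eq:state} lies in $\cL$. The term of $S$ is congruent to $(-1)^{|S|}[\widehat\sE_S]$ if $u(S)=|S|$, and to $0$ otherwise.

(i) Assume that every loop of $\sY$ crosses $\sx$. Then every loop of $\sE$ meets $T$. By Lemma~\ref{lem:gaps}(2), the set $C_A$ of chords spanning $A$ is nonempty for every gap $A$ of $\sE$. By Lemma~\ref{lem:gaps}(1), a set $S$ with $u(S)=|S|$ amounts to a set $\cA$ of pairwise disjoint gaps, together with a nonempty subset of $C_A$ for each $A\in\cA$. Hence
\[
q^{-\gamma_\sx(\sY)}[\sx][\sY]\equiv\sum_{\cA}[\sE-\cA]\prod_{A\in\cA}\ \sum_{\emptyset\neq R\subseteq C_A}(-1)^{|R|}
=\sum_{\cA}(-1)^{|\cA|}[\sE-\cA]=\band{\sE}.
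\]
Any other multicurve $\sY'$ occurring in $\band{\sY}$ has the same ends as $\sY$ and fewer crossings with $\sx$. So $\gamma_\sx(\sY)-\gamma_\sx(\sY')$ is a positive integer, and \eqref{eq:state} for $\sY'$ gives $q^{-\gamma_\sx(\sY)}[\sx][\sY']\equiv0$.

(ii) In general, write $\sY=\sY_0\cup\sL$, where $\sL$ consists of the loops that miss $\sx$, and write $\sE=\sE_0\cup\sL$ accordingly. Parallel loops of $\sY$ cross $\sx$ equally often, so $\band{\sY}=\band{\sY_0}\band{\sL}$. Every diagram that occurs in (i) for $\sY_0$ is disjoint from $\sL$. We may therefore multiply that congruence by $\band{\sL}$ to get
\[
q^{-\gamma_\sx(\sY)}[\sx]\band{\sY}\equiv\band{\sE_0}\band{\sL}.
\]
No chord ends on $\sL$. By Lemma~\ref{lem:gaps}(2), no gap of $\sE$ lies between a loop of $\sE_0$ and a loop of $\sL$. Thus $\band{\sE_0}\band{\sL}=\band{\sE}$.
\end{proof}

\subsection{Degrees}\label{sec:degrees}

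It remains to compare the top $q$-degree term with the dominance order. Let $K\colon\Z^\Delta\to\Gamma$ be the linear map with $Ke_\sy=k(\sy)$. For $d\in\N^\Delta$ we have $Kd=k(\Delta^d)$. So $K$ is injective on $\N^\Delta$, and hence on $\Z^\Delta$.

\begin{lem}\label{lem:K}
We have $2(Kd)_\sx=\Lambda(e_\sx,d)+\partial\sx\cdot\partial\Delta^d$ for all $\sx\in\Delta$ and $d\in\Z^\Delta$. In particular, $KBn=-2n$ for $n\in\Z^\ex$.
\end{lem}

\begin{proof}
By linearity we may take $d=e_\sy$. Draw a copy of $\sy$ inside an adjacent triangle, and let $r,l$ be as in \eqref{eq:level} for $\sx$ and this copy. Then $\Lambda(e_\sx,e_\sy)=r-l$ and $\partial\sx\cdot\partial\sy=r+l$. Sliding an end of $\sy$ makes it meet exactly the edges whose ends lie to its right, and the resulting position is normal. So $k_\sx(\sy)=r$, which proves the formula.

Each pair of opposite sides of a quadrilateral ends once at each of its four vertices, so $\partial\Delta^{Bn}=0$. The last claim now follows from \eqref{eq:compatible}.
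\end{proof}

\begin{lem}[cf.\ \cite{AF,FKL,LY}]\label{lem:product}
Let $\sX,\sY$ be simple multicurves, and let $k(\sZ)=k(\sX)+k(\sY)$. Then $[\sX][\sY]$ is a power of $q^{1/2}$ times $[\sZ]$, plus a combination of simple multicurves $[\sW]$ with $k(\sW)=k(\sZ)-2n$ and $0\neq n\in\N^\ex$.
\end{lem}

\begin{proof}
Thicken each interior edge to a strip. In each triangle, draw the normal pieces of $\sX$ and $\sY$ disjointly, with those of $\sX$ closer to the corners. Joining them across the strips puts all crossings into braid diagrams, one in each strip. Smoothing every crossing in the direction of the braids gives $\sZ$ in normal position.

Any other smoothing has a cup and a cap in some strip. Moving the corresponding edge between them lowers its number of intersections by two. Deleting unknots and passing to normal position can only lower intersection numbers by even amounts, and does not change them on the boundary.
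\end{proof}

\begin{prop}\label{prop:pointed}
There is a bijection $\sY\mapsto g(\sY)$ from weighted simple multicurves to $\Z^\Delta$ such that $Kg(\sY)=k(\sY)$. Both $[\sY]$ and $\band{\sY}$ are $g(\sY)$-pointed, and $\Lambda(e_\sx,g(\sY))=2\gamma_\sx(\sY)$ for all $\sx\in\Delta$.
\end{prop}

\begin{proof}
Let $\sY$ be a simple multicurve. Choose $m\in\N^\Delta$ such that $[\Delta^m][\sY]\in\T_\Delta$ has no negative exponents. Its monomials are then simple multicurves, so its Laurent expansion is the expansion in Lemma~\ref{lem:product}. Dividing by $[\Delta^m]$ gives
\[
[\sY]=q^{j/2}[\Delta^g]+\sum_d a_d[\Delta^d],\qquad Kg=k(\sY),
\]
where each $d$ satisfies $Kd=Kg-2n$ for some $0\ne n\in\N^\ex$. By Lemma~\ref{lem:K} and the injectivity of $K$, we have $d=g+Bn\prec g$. Bar-invariance forces $j=0$. Thus $[\sY]$ is pointed at $g(\sY):=g$. Multiplying by monomials in the boundary arcs extends this to weighted $\sY$.

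The map $g=K^{-1}k$ is a bijection, because $k$ is a bijection onto $\Gamma$ and $K\Z^\Delta\subseteq\Gamma$. A loop $\ell$ has $0\ne k(\ell)\in\N^\ex$, so deleting two copies of $\ell$ adds $Bk(\ell)$ to $g$. By \eqref{eq:band}, $\band{\sY}$ is also $g(\sY)$-pointed. Finally, the boundary entries of $k(\sY)=Kg(\sY)$ show that $\partial\sY=\partial\Delta^{g(\sY)}$, and Lemma~\ref{lem:K} gives the last formula.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix any triangulation $\Delta$ and put $L_{g(\sY)}=\band{\sY}$. The bands form a bar-invariant basis of $\Sk_q^\circ(\Sigma)=\cU_q$ that contains all cluster monomials. With Proposition~\ref{prop:pointed}, this gives conditions (1) and (2) of Definition~\ref{def:triangular}.

For a boundary arc $\sB$ we have $[\sB]L_h=q^{\Lambda(e_\sB,h)/2}L_{h+e_\sB}$. By \eqref{eq:compatible}, the exponent is the same for any two comparable $h$. So (3) holds for boundary arcs. For an interior arc $\sx$, it suffices for the same reason to prove (3) when $L_g=\band{\sY}$ has no negative multiplicities.

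By Proposition~\ref{prop:pointed}, the element
\[
z=q^{-\gamma_\sx(\sY)}[\sx]\band{\sY}=q^{-\Lambda(e_\sx,g)/2}[\sx]L_g
\]
is $(g+e_\sx)$-pointed. Write it as a finite sum $\sum_h a_hL_h$. If $h$ is maximal with $a_h\ne0$, then $a_h$ is the coefficient of $[\Delta^h]$ in $z$. Hence every $h$ that occurs satisfies $h\preceq g+e_\sx$, and $a_{g+e_\sx}=1$.

By Proposition~\ref{prop:top}, all $a_h$ lie in $\Z[q^{-1}]$ and $z\equiv\band{\sE}$, which is zero or a single band. Since $a_{g+e_\sx}=1$, it must be $L_{g+e_\sx}$. All other $a_h$ therefore lie in $q^{-1}\Z[q^{-1}]$. This is (3). As $\Delta$ was arbitrary, the band basis is triangular for every seed.
\end{proof}

\appendix

\section{The upper cluster algebra}\label{sec:upper}

The equality $\cU_q=\Sk_q^\circ(\Sigma)$ is due to Muller \cite[Theorem 9.8]{Mul} when every component has at least two marked points, and to Mandel and Qin \cite[Theorem 9.5]{MQ} in general. We include a direct proof, which uses only Proposition~\ref{prop:pointed} and normal coordinates. All coordinates refer to one fixed triangulation $\Delta$.

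\begin{lem}\label{lem:corner}
For every corner $\kappa$ of $\Delta$, there is a triangulation $\Delta_\kappa$ whose interior arcs all have corner number $0$ at $\kappa$.
\end{lem}

\begin{proof}
Let $p$ be the vertex of $\kappa$. Assign $4$ to the two sides adjacent to $\kappa$, $8$ to the opposite side, and $6$ to all other edges. Since $\Sigma$ is unpunctured, each triangle has three distinct sides, and no two triangles have the same three sides. So the corner number is $0$ at $\kappa$ and a positive integer at every other corner.

Let $\sY$ be the simple multicurve with these coordinates; it does not contain $\sB_p$. On each side of $p$ along the boundary, take the end of $\sY$ nearest to $p$. The arc starting there turns around $p$ and cuts off every corner until it reaches $\kappa$. Thus the arcs of $\sY$ cut off all corners at $p$ other than $\kappa$.

Extend the arcs of $\sY$ to a triangulation $\Delta_\kappa$. The simple multicurve $\Delta_\kappa\setminus\{\sB_p\}$ does not contain $\sB_p$, so its corner number vanishes at some corner at $p$. That corner can only be $\kappa$.
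\end{proof}

\begin{prop}\label{prop:upper}
$\cU_q=\Sk_q^\circ(\Sigma)$.
\end{prop}

\begin{proof}
Order $\Z^\Delta$ lexicographically. For $0\ne z\in\T_\Delta$, let $v(z)$ be the largest $Kd$ such that $[\Delta^d]$ occurs in $z$. Then $v(zz')=v(z)+v(z')$, and $v([\sY])=k(\sY)$ by Proposition~\ref{prop:pointed} and Lemma~\ref{lem:K}. It follows that $v(z)$ has nonnegative corner numbers for every nonzero $z\in\Sk_q(\Sigma)$.

Let $z\in\cU_q$. It lies in each of the finitely many tori $\T_{\Delta_\kappa}$. After multiplying $z$ by boundary arcs, we may assume that for each $\kappa$ there is a monomial $m_\kappa$ in the interior arcs of $\Delta_\kappa$ with $m_\kappa z\in\Sk_q(\Sigma)$. If $z\neq0$, then Lemma~\ref{lem:corner} gives
\[
c_\kappa(v(z))=c_\kappa(v(m_\kappa z))\ge0\qquad\text{for all }\kappa .
\]
So $v(z)=k(\sY)\in\N^\Delta$ for a simple multicurve $\sY$. Subtracting a suitable $\Z_q$-multiple of $[\sY]$ lowers $v(z)$ and preserves the conditions $m_\kappa z\in\Sk_q(\Sigma)$. Since $\N^\Delta$ is well ordered, we reach $0$ after finitely many steps. Hence $z\in\Sk_q(\Sigma)$.
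\end{proof}

\end{document}
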